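\documentclass[amsmath,amssymb,prl,onecolumn]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Brunnian systems of many bosons: universal window and non-universal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove how Brunnian states of $N$ identical bosons with a short-range attractive pair potential behave as $N$ grows. The couplings that bind $N$ but not $N-1$ particles form a window of relative width $1/N+o(1/N)$ for every potential. The ground state radius at threshold stays bounded above and away from zero. All Brunnian states, ground or excited, approach Hartree structures from which the potential can be reconstructed, so they are not universal. Yukawa and exponential potentials have an excited Brunnian state for all large $N$. For any $k$, a single monotonic potential gives at least $k$ Brunnian states for every $N\ge3$. For a Gaussian the ground state radius at threshold exceeds the range for every $N\ge4$.
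\end{abstract}

\maketitle

\paragraph*{Introduction.}

Three bosons can be bound by a force that binds no pair, and near a two-body resonance their states become independent of the shape of the potential \cite{efi70}. Two four-body states accompany each such trimer \cite{ham07,ste09}. How far this universality extends in particle number is a basic question for Brunnian systems, where $N$ particles are bound although no subsystem is.

Yamashita, Fedorov and Jensen \cite{yam10} computed the cases $N=4,5$ with a Gaussian potential. They found two Brunnian states in each case, with finite radii at threshold that exceed the range and decrease with $N$. They suggested that the pattern of two states might continue. They also expected that larger systems would move inside the potential and lose universality, first in the ground state and later in the excited state.

Subsequent calculations reached somewhat larger systems. A second excited state appears from $N=7$ in Ref.~\cite{kie14}. In Ref.~\cite{ras17} the first excited state is instead lost from the Brunnian window, and threshold radii fall like powers of $N$ up to $N=7$. Potentials with repulsive cores have been studied numerically up to $N=40$ \cite{han06} and by effective theory \cite{zwe19}. They belong to a different regime from the one considered here.

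Rigorous results on threshold states concern fixed $N$. The critical couplings obey $g_{N-1}/g_N\le N/(N-1)$ \cite{ric94,mos00}, which limits the window from above only. Gridnev \cite{gri12} proved that the ground state at threshold is normalizable when the subsystems are strictly unbound. Its power-law decay was established by Barth, Bitter and Vugalter \cite{bar19}. These estimates are not uniform in $N$.

For large $N$, the Hartree energy is known to be correct to leading order \cite{lew14}. The next order is known when the Hartree minimizer is non-degenerate and unique up to symmetries \cite{bro21}. In the Brunnian window, however, the leading energy vanishes for a compact cluster and for a dispersed gas alike. Neither the radius nor the number of states follows from it.

This paper determines the large-$N$ behavior of the window and of the states in it, with no assumption on the Hartree minimizers. We begin with the physical picture and precise statements. We then treat the window, the radii, the excited states and the Gaussian potential.

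\paragraph*{Qualitative considerations.}

The following picture is only a guide to the proofs. Kinetic energy grows like $N$ and pair attraction like $gN^2$, so binding sets in at $g\sim1/N$, in a cluster whose size is set by the potential. Removing one particle lowers the collective attraction by a fraction $1/N$ and leaves an unbound remainder. This costs an energy of order one and confines each particle, even when the total binding energy is zero.

Across the window the binding energy grows from zero to a value of order one. The breathing mode also has an energy of order one. Their ratio depends on the shape of the potential, and it controls how many excited states are bound.

\paragraph*{Basic properties.}

With $\hbar=m=1$ and the center of mass removed, the Hamiltonian is
\begin{equation}
H_N(g)=T_N-gV_N,\qquad V_N=\sum_{i<j}v(r_{ij}),\qquad T_N=\frac2N\sum_{i<j}p_{ij}^2,
\end{equation}
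where $p_{ij}=(p_i-p_j)/2$. The radial potential $v$ is not zero and satisfies
\begin{equation}\label{class}
0\le r^2v(r)\le A\min(r,1/r)^{\eta}
\end{equation}
for some $A,\eta>0$. There are $d=3(N-1)$ coordinates. The hyperradius and the mean square radius are given by $\rho^2=N^{-1}\sum_{i<j}r_{ij}^2$ and $R^2=\av{\rho^2}/N$. For a normalized eigenstate we write $T=\av{T_N}$, $U=g\av{V_N}$ and $B=-E=U-T$. The letters $c,C$ denote positive constants independent of $N$.

The critical coupling and its Hartree counterpart are
\begin{equation}\label{lam}
g_N=\inf\frac{\av{T_N}}{\av{V_N}},\qquad
\lambda=\inf_{\|\varphi\|=1}\frac{\|\nabla\varphi\|^2}{D(\varphi)},\qquad
D(\varphi)=\iint|\varphi(x)|^2v(|x-y|)|\varphi(y)|^2\,dx\,dy .
\end{equation}
A \emph{Brunnian state} is a normalized symmetric eigenfunction of $H_N(g)$ with $E\le0$ and $g\le g_{N-1}$. Necessarily $g\ge g_N$.

\begin{theorem}\label{t1}
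For every $N\ge3$,
\begin{equation}\label{rec}
(N+2)(g_N-g_{N+1})\ge(N-2)(g_{N-1}-g_N)>0 .
\end{equation}
As $N\to\infty$, $Ng_N\to\lambda$ and $g_{N-1}/g_N=1+1/N+o(1/N)$.
\end{theorem}

\begin{theorem}\label{t2}
(a) All Brunnian states have $R\ge c$. Given $\delta>0$ and $p\ge0$, all Brunnian states with $g\le(1-\delta/N)g_{N-1}$ and $N\ge N_0(\delta,p)$ have $\av{r_{12}^p}\le C(\delta,p)$.

(b) Every sequence of Brunnian states with $N\to\infty$ has a subsequence along which, for each $k$, the joint density of $y_i=x_i-x_N$, $i\le k$, converges in $L^1$ to
\[
\int|\varphi(y_1)|^2\cdots|\varphi(y_k)|^2\,dP(\varphi).
\]
Here $P$ is a probability measure on the minimizers for $\lambda$ in Eq.~(\ref{lam}). If $g\le(1-\delta/N)g_{N-1}$, then $R^2$ converges to the $P$-average of the mean square radius of $|\varphi|^2$ about its center.

(c) The limiting densities in (b) determine $v$ up to a constant factor.
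\end{theorem}

By Theorem~\ref{t1}, part (a) covers the ground state down to its threshold. Part (c) says that potentials of different shapes never share a limit, even after a change of length unit.

\begin{theorem}\label{t3}
Let $v_\alpha=r^{-\alpha}e^{-r}$ with $0\le\alpha<2$, and put $\beta=2-\alpha$.

(a) Let
\[
\theta^2=\frac{8\beta(2\beta+3)}{9(\beta^2+3\beta+3)}\le\frac{112}{117}.
\]
For $\theta<t<1$ and large $N$, the operator $H_N((1+t/N)g_N)$ has at least two Brunnian states of negative energy.

(b) There are $c>0$ and $\alpha_0<2$ such that, for $\alpha_0<\alpha<2$ and every $N\ge3$, some $g<g_{N-1}$ gives at least $c/\sqrt{2-\alpha}$ Brunnian states of negative energy.
\end{theorem}

Part (a) includes the exponential ($\theta^2=112/117$) and Yukawa ($\theta^2=40/63$) potentials. Since $t<1$, Theorem~\ref{t2}(a) also covers this excited state down to its threshold.

\begin{theorem}\label{t4}
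For $v=e^{-r^2/b^2}$ and every $N\ge3$, the ground state satisfies
\[
\liminf_{g\downarrow g_N}R^2\ge\frac{3(N-1)}{2N}\,b^2,\qquad
\limsup_{g\downarrow g_N}\,{\rm Prob}(r_{12}<b)\le\frac3{\pi^2}.
\]
\end{theorem}

We use the following standard facts \cite{ree78}. For $g\le g_{N-1}$ the essential spectrum is $[0,\infty)$. A ground state of negative energy is simple, positive and exponentially decaying. Hence $g_N$ is unchanged if permutation symmetry is dropped. It is also unchanged if $T_N$ is replaced by $\frac12\sum_ip_i^2$, since the center of mass can be given a very wide wave function. For the same reason we may prove translation-invariant inequalities in the laboratory frame.

The Hardy and Heisenberg inequalities give
\begin{equation}\label{hardy}
Z_N:=\frac1N\sum_{i<j}r_{ij}^{-2}\le2T_N,\qquad
\frac{(d-2)^2}{8\rho^2}\le T_N,\qquad 8T\av{\rho^2}\ge d^2 .
\end{equation}
If $\sum_j\chi_j^2=1$, localization with the $\chi_j$ costs the IMS error $\frac12\sum_j|\nabla\chi_j|^2$. For an eigenfunction $\Psi$ and real bounded Lipschitz $f$,
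\begin{equation}\label{gsr}
\av{f\Psi,(H_N-E)f\Psi}=\tfrac12\av{|\nabla f|^2}.
\end{equation}

Finally, $Ng_N$ is the infimum of $2\av{p_{12}^2}/\av{v(r_{12})}$ over symmetric $N$-body states. The set of two-body marginals shrinks with $N$ and always contains the product states. This gives the Hall--Post bounds \cite{ric94}
\begin{equation}\label{hp}
\frac1{2A}\le2g_2\le Ng_N\uparrow\lambda_*\le\lambda .
\end{equation}
We show later that $\lambda_*=\lambda$.

\paragraph*{The Brunnian window.}

We start with three particles. Let $f>0$ be radial with $-\Delta f=gvf$, and put $F=f(r_{12})f(r_{13})f(r_{23})$. Direct differentiation gives
\begin{equation}\label{jas}
\av{\chi F,H_3(g)\chi F}=\int F^2\Big(\tfrac12|\nabla\chi|^2-G\chi^2\Big),\qquad
G=\sum_{i=1}^3\frac{f'(r_{ij})f'(r_{ik})}{f(r_{ij})f(r_{ik})}\cos\vartheta_i ,
\end{equation}
where $\vartheta_i$ is the angle of the triangle at particle $i$.

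At $g=g_2$, the zero-energy solution $f$ is non-increasing and strictly decreasing at large $r$. It satisfies $f\le C/(1+r)$ and $\nabla f\in L^2$. Therefore $F^2G$ and $F^2/\rho^2$ are integrable, and we may let $\chi\to1$. At fixed $r_{ij}$ and $r_{ik}$, the angular average of $f(r_{jk})^2\cos\vartheta_i$ is non-negative, and it is positive for large triangles. The energy is thus negative, so $g_3<g_2$.

To add a particle we use a conditionally independent copy, a device familiar from information theory \cite{zha98}. It extends Basdevant's three-body trial function \cite{mos00}. Let $\psi(x,Y)>0$ be a smooth, normalized, symmetric $N$-body function in the laboratory frame, with Gaussian tails. Write $\psi=\chi(Y)u(x,Y)$ with $\int u^2dx=1$, and define
\[
\Phi(x,x',Y)=\chi(Y)\,u(x,Y)\,u(x',Y).
\]
Since $\int u\nabla_Yu\,dx=0$, the kinetic energies are $T[\psi]=T[\chi]+J$ and $T[\Phi]=T[\chi]+2J$, where $J=\frac12\int\chi^2|\nabla u|^2$. Thus $T[\Phi]+T[\chi]=2T[\psi]$.

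Every pair in $\chi$, and every pair in $\Phi$ except $(x,x')$, has the same distribution as a pair in $\psi$. Dropping the attraction of $(x,x')$ gives
\[
\Big\{\Big[\binom{N+1}2-1\Big]g_{N+1}+\binom{N-1}2g_{N-1}\Big\}\av{v(r_{12})}_\psi\le2T[\psi].
\]
Optimizing $\psi$ yields $(N+2)g_{N+1}+(N-2)g_{N-1}\le2Ng_N$. Together with $g_3<g_2$ this proves Eq.~(\ref{rec}).

Equation (\ref{rec}) says that $a_N=(N+2)(N+1)N(N-1)(g_N-g_{N+1})$ is non-decreasing. Summing the differences $g_n-g_{n+1}$ over $2\le M\le n\le N$ gives
\begin{equation}\label{sum}
g_M-g_{N+1}\le\frac{a_N}3\Big[\frac1{M^3-M}-\frac1{N(N+1)(N+2)}\Big].
\end{equation}
Take $M=\lfloor\sigma N\rfloor$ with $\sigma<1$. By Eq.~(\ref{hp}),
\[
\liminf_{N\to\infty}\frac{a_N}{N^2}\ge3\lambda_*\,\frac{\sigma^{-1}-1}{\sigma^{-3}-1},
\]
and the right side tends to $\lambda_*$ as $\sigma\uparrow1$. Hence $g_N/g_{N+1}\ge1+1/N-o(1/N)$. The opposite bound is Eq.~(\ref{hp}). This proves Theorem~\ref{t1}, apart from $\lambda_*=\lambda$.

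\paragraph*{Escape of particles.}

Three estimates show that separating particles costs energy. None of them requires permutation symmetry.

\begin{lemma}\label{l1}
For each $\epsilon>0$ there is $L$ such that, for large $N$ and $g\le g_{N-2}$,
\[
g\av{\Psi,V_N\Psi}\le\frac12\sum_i\int\Big(\frac{n_i}N+\epsilon\Big)|\nabla_i\Psi|^2 ,
\]
where $n_i$ counts the particles within distance $L$ of $x_i$, including $i$.
\end{lemma}

\emph{Proof.} Fix a small $h>0$. Take a smooth $\omega$, supported in $(-1,1)^3$ and equal to one on a cube of side $1-h$, with $\sum_{q\in\mathbb Z^3}\omega(x-q)^2=1$. Put $\omega_q(x)=\omega(x/\ell-q-u)$, where $u\in[0,1]^3$.

For an assignment $a$ of particles to points of $\mathbb Z^3$, put $\Omega_a=\prod_i\omega_{a(i)}(x_i)$, so that $\sum_a\Omega_a^2=1$. Let $m_i$ be the number of particles assigned to $a(i)$. Apply the definition of $g_m$ to each group in the function $\Omega_a\Psi$, with the convention $1/g_1=0$. Summing over $a$ gives
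\begin{equation}\label{cells}
g\sum_{i<j}\int v(r_{ij})\sum_q\omega_q(x_i)^2\omega_q(x_j)^2\,|\Psi|^2
\le\frac12\sum_{a,i}\frac g{g_{m_i}}\|\nabla_i(\Omega_a\Psi)\|^2 .
\end{equation}
By Eq.~(\ref{hp}), for large $N$ and all $m\le N$ we have both $g/g_m\le m/N+h$ and $g/g_m\le C(m-1)/N$. If $L\ge4\ell$, then $m_i\le n_i$ on the support of $\Omega_a$. We insert
\[
|\nabla_i(\Omega_a\Psi)|^2\le(1+h)\Omega_a^2|\nabla_i\Psi|^2+(1+1/h)|\nabla_i\Omega_a|^2|\Psi|^2
\]
and use the first bound on $g/g_m$ in the first term, the second bound in the second term. The right side of Eq.~(\ref{cells}) is then at most
\[
\frac12\sum_i\int\Big(\frac{n_i}N+3h\Big)|\nabla_i\Psi|^2+\frac{C_h}{N\ell^2}\sum_{i<j}\int_{r_{ij}\le4\ell}|\Psi|^2 .
\]
Average over $\ell=2^k\ell_0$, $k=1,\dots,J$, and take $L=2^{J+2}\ell_0$. The last term becomes at most $C_h\av{Z_N}/J$.

On the left side, averaging over $u$ replaces the sum over $q$ by $K((x_i-x_j)/\ell)$, where $K(y)=\int\omega(x)^2\omega(x+y)^2dx$. This function is continuous, with $0\le K\le1$ and $K(0)\ge1-3h$. For large $\ell_0$, Eq.~(\ref{class}) gives $v(1-K)\le4hA/r^2$. The left side is therefore at least $g\av{V_N}-Ch\av{Z_N}$. Use $Z_N\le2T_N$, and choose first $h$ small and then $J$ large. \hfill$\square$

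\begin{lemma}\label{l2}
Fix $\delta>0$. For large $N$ and $g\le(1-\delta/N)g_N$, we have $H_N(g)\ge c\min(1,Z_N)$.
\end{lemma}

\emph{Proof.} Take $L$ from Lemma~\ref{l1} with $\epsilon=1/4$. Let $Q=N^{-2}\sum_{i\ne j}\zeta(r_{ij})$, where $0\le\zeta\le1$ is smooth, equal to one below $2L$ and zero above $3L$. Then $|\nabla Q|^2\le C/N$ and $Q\le CZ_N/N$.

Localize smoothly to the regions $Q\le1/5$ and $Q\ge1/10$. The IMS error is at most $C/N$ and is supported in $Q\ge1/10$, so it is at most $CZ_N/N^2$.

In the first region every $n_i<N/2$, and Lemma~\ref{l1} gives $H_N\ge T_N/4\ge Z_N/8$. In the second, $H_N\ge\delta T_N/N\ge\delta Z_N/(2N)$, and there $Z_N\ge cN$. Both bounds absorb the error. \hfill$\square$

\begin{lemma}\label{l3}
Let $s=r_{12}$ if $k=1$, and $s=\min(r_{12},r_{34})$ if $k=2$. Fix $\delta>0$. There is $L_1$ such that, for large $N$ and $g\le(1-\delta/N)g_{N-k}$,
\[
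H_N(g)\ge c\min(1,Z_N)-C/s^2
\]
on functions supported in $s\ge L_1$.
\end{lemma}

\emph{Proof.} Now let $0\le\zeta\le1$ be smooth, equal to one below $1/8$ and zero above $1/4$. For each member $a$ of the $k$ pairs, with partner $a'$, put
\[
\zeta_j=\zeta(r_{aj}/r_{aa'}),\qquad \nu_a=\frac1N\sum_{j\ne a,a'}\zeta_j .
\]
Then $|\nabla\nu_a|\le C/s$. Fix $\epsilon$ by $1/(16\epsilon)=2A\lambda+1$. Localize each $\nu_a$ to either $\nu_a\ge\epsilon$ or $\nu_a\le2\epsilon$, at a total cost $C/s^2$. Each resulting piece is of one of two kinds.

In the first kind, $\nu_a,\nu_{a'}\ge\epsilon$ for some pair. There are then two groups of at least $\epsilon N$ particles at mutual distance at least $L_1/2$. Take $L$ from Lemma~\ref{l1} for $\epsilon/2$, and $L_1>4L$. Every $n_i$ is at most $(1-\epsilon)N$, so $H_N\ge\epsilon T_N/2\ge\epsilon Z_N/4$.

In the second kind, each pair has a member $a$ with $\nu_a\le2\epsilon$. Define
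\[
\mathbf w=\frac1N\sum_{j\ne a,a'}\zeta_j\frac{x_a-x_j}{r_{aj}^2},\qquad
W=\frac1N\sum_{j\ne a,a'}\frac{\zeta_j}{r_{aj}^2}.
\]
We have $\nabla_a\cdot\mathbf w\ge W-C/s^2$, and $|\mathbf w|^2\le\nu_aW\le2\epsilon W$ by Cauchy--Schwarz. Expanding $\|(\nabla_a+\mathbf w/4\epsilon)\Psi\|^2\ge0$ gives $p_a^2\ge W/(8\epsilon)-C/s^2$. Also $N^{-1}\sum_{j\ne a}r_{aj}^{-2}\le W+C/s^2$. Since $g\le2\lambda/N$ and $v\le A/r^2$, the choice of $\epsilon$ gives
\[
\frac12p_a^2-g\sum_{j\ne a}v(r_{aj})\ge\frac1N\sum_{j\ne a}r_{aj}^{-2}-\frac C{s^2}.
\]
Use this for one particle from each pair, and apply Lemma~\ref{l2} to the other $N-k$ particles. The sum is at least $c\min(1,Z_N)-C/s^2$. \hfill$\square$

\paragraph*{Radii and limiting structures.}

We now prove Theorem~\ref{t2}. For any $\epsilon>0$ we have $v\le\epsilon/r^2+C_\epsilon$. In a Brunnian state $T\le U$ and $g\le C/N$, so Eq.~(\ref{hardy}) gives
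\begin{equation}\label{kin}
T\le CN,\qquad R^2\ge\frac{d^2}{8NT}\ge c .
\end{equation}

Consider a Brunnian state to which Lemma~\ref{l3} applies. Put $z=\min(1,Z_N)$ and $s_M=\min(s,M)$, with $M\ge2L_1$. For $p>2$, let $f(s)$ vanish below $L_1$, equal $s_M^{p/2}$ above $2L_1$, and be linear in between. Equation (\ref{gsr}), the condition $E\le0$ and Lemma~\ref{l3} give
\begin{equation}\label{m1}
c\av{zs_M^p}\le C+C\av{s_M^ps^{-2}},
\end{equation}
with constants independent of $M$ and $N$.

Denote the average over particle permutations by a bar. The quantities $s_M^p$ and $s^{-2}$ are oppositely ordered, so Chebyshev's sum inequality gives
\[
\overline{s_M^ps^{-2}}\le\overline{s_M^p}\;\overline{s^{-2}}\le\frac{4Z_N}{N-1}\,\overline{s_M^p}.
\]
We use this where $Z_N\le1$. Where $Z_N>1$ we use $s_M^ps^{-2}\le\epsilon s_M^p+C_\epsilon$. By the symmetry of the state,
\begin{equation}\label{m2}
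\av{s_M^ps^{-2}}\le\Big(\epsilon+\frac4{N-1}\Big)\av{zs_M^p}+C_\epsilon .
\end{equation}
For small $\epsilon$ and large $N$, Eqs.~(\ref{m1}) and (\ref{m2}) bound both expectations. Letting $M\to\infty$ gives $\av{s^{p-2}}\le C$. The case $k=1$ is part (a).

The case $k=2$ applies to every Brunnian state with $N$ large, because $g_{N-1}\le(1-1/(2N))g_{N-2}$. Consider the indicators of $r_{12}>L$, $r_{34}>L$, and so on. Their mean has non-negative variance, which implies
\[
{\rm Prob}(r_{12}>L)^2\le{\rm Prob}(s>L)+\frac1{\lfloor N/2\rfloor}\le\frac CL+\frac CN .
\]

Regard $\Psi$ as a symmetric function of $y_1,\dots,y_{N-1}$. Its one-body density is tight by the last estimate, and $\|\nabla_{y_1}\Psi\|^2=2T/N\le C$. The one-body density matrices are therefore precompact in trace norm. Under this condition the quantum de Finetti theorem \cite[Sec.~2]{lew14} gives a subsequence and a probability measure $P$ on the unit sphere of $L^2(\mathbb R^3)$ such that every $k$-body density matrix converges in trace norm to
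\[
\int|\varphi^{\otimes k}\rangle\langle\varphi^{\otimes k}|\,dP(\varphi).
\]

We pass to the limit in
\[
\|\nabla_{y_1}\Psi\|^2-g(N-1)\av{v(|y_1-y_2|)}=2E/N\le0 .
\]
The kinetic term is lower semicontinuous, and $g(N-1)\to\lambda_*$. The potential is a bounded function plus a non-negative remainder below $\epsilon/r^2$, which contributes $O(\epsilon)$. Hence
\[
\int\big[\|\nabla\varphi\|^2-\lambda_*D(\varphi)\big]dP\le0 .
\]
Since $\|\nabla\varphi\|^2\ge\lambda D(\varphi)$, $\|\nabla\varphi\|>0$ and $\lambda_*\le\lambda$, it follows that $\lambda_*=\lambda$ and that $P$-almost every $\varphi$ is a minimizer. Sequences of Brunnian states exist by Eq.~(\ref{rec}), so Theorem~\ref{t1} is complete. Under the condition in (a), the bounded fourth moment gives convergence of $R^2=\frac{N-1}{2N}\av{|y_1-y_2|^2}$. This proves (b).

For (c), the limiting densities determine the distribution of $n=|\varphi|^2$ under $P$, by uniqueness in the classical de Finetti theorem \cite{hew55}. The function $\sqrt n$ is also a minimizer and solves
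\[
\big(-\tfrac12\Delta-\lambda v*n\big)\sqrt n=-\kappa\sqrt n,\qquad\kappa=\tfrac12\|\nabla\sqrt n\|^2>0 .
\]
As $v\in L^{3/2}$ and $n\in L^3$, the mean field $\lambda v*n$ is continuous and vanishes at infinity. Thus $n$ is positive and decays exponentially. The equation then determines $\lambda v*n$ from $n$. The Fourier transform of $n$ is real analytic and so is non-zero almost everywhere. Dividing by it recovers $\lambda v$, which proves (c).

\paragraph*{The first excited state.}

We prove Theorem~\ref{t3}(a), starting from the monopole sum rule \cite{boh79}. Let $\Psi$ be the ground state at $g=(1+t/N)g_N$, and let $\Gamma$ be the gap to the rest of the symmetric spectrum. Put $\mathcal D=x\cdot\nabla+d/2$, and let $\mathcal E(\tau)$ be the energy of $\Psi$ stretched by the factor $e^\tau$.

The potential is dilation analytic, so $\Psi$ is smooth under dilations in $H^1$ \cite[Sec.~XIII.10]{ree78}. The vector $\Xi=\frac12\rho^2\Psi$ satisfies $(H_N-E)\Xi=-\mathcal D\Psi$. The first and third moments of $H_N-E$ in $\Xi$ are therefore $\av{\rho^2}/2$ and $\mathcal E''(0)/2$. Consequently
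\begin{equation}\label{gap}
\Gamma^2\le\frac{\mathcal E''(0)}{\av{\rho^2}}\le\frac{8T\,\mathcal E''(0)}{d^2}.
\end{equation}

Let $m_k=\av{r_{12}^kv(r_{12})}/\av{v(r_{12})}$. Differentiating $\mathcal E$ gives
\begin{equation}\label{vir}
2T=U(\alpha+m_1),\qquad
\mathcal E''(0)=4T-U\big[(\alpha+m_1)^2+m_2-m_1^2-m_1\big].
\end{equation}
The definition of $g_N$ gives $0<B\le T/N$. Thus $T/U=1+O(1/N)$ and $m_1=\beta+O(1/N)$. It remains to bound $m_2$ from below.

The pair density is a positive mixture of centered isotropic Gaussians. To see this, note that $v_\alpha$ is completely monotone in $r^2$, so $v_\alpha=\int e^{-\gamma r^2}d\mu(\gamma)$ with $\mu\ge0$. Cut the integral off at large $\gamma$. Multiplication by $e^{\tau gV_N}$ and the free heat flow both preserve positive mixtures of the Gaussians $\exp(-\sum A_{ij}x_i\cdot x_j)$. By Trotter's formula the ground state is an $L^2$ limit of such mixtures. This persists when the cutoff is removed, because the potential converges in $L^{3/2}$. Taking squares, marginals and limits gives the claim.

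For a single Gaussian, the $m_k$ are moments of the normalized weight $r^\beta e^{-r-\gamma r^2}$ on $r>0$. Put $\mu_k=m_k/m_{k-1}$, which increases with $k$ by Cauchy--Schwarz. Integration by parts gives
\[
\beta+k=\mu_k(1+2\gamma\mu_{k+1}).
\]
Hence $\mu_3/(\beta+3)\le\mu_2/(\beta+2)$ and $2\gamma\mu_2=(\beta+1)/m_1-1$. Inserting both relations into the identity for $k=2$ yields
\[
m_2\ge\frac{(\beta+2)^2m_1^2}{(\beta+1)(\beta+3)-m_1}.
\]
The right side is convex on $0<m_1\le\beta+1$, so Jensen's inequality extends the bound to mixtures. At $m_1=\beta$ it reads $m_2-m_1^2\ge\beta^2(\beta+1)/(\beta^2+3\beta+3)$. Equations (\ref{gap}) and (\ref{vir}) now give
\begin{equation}\label{theta}
\Gamma\le(\theta+o(1))\,U/N .
\end{equation}
The constant $\theta$ increases with $\beta$, and $\theta^2=112/117$ at $\beta=2$.

Suppose that, along a sequence of $N$, there is no excited state of negative energy. Then $\Gamma=B$. Choose $0<t_0<t-\theta$, and let $\Psi_0$ and $B_0$ be the ground state and binding energy at $(1+t_0/N)g_N$.

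At each fixed value of $t$ in $(0,1)$, Theorem~\ref{t2}(a) and Eq.~(\ref{hardy}) give $U\ge T\ge cN$. Using the ground state at $t_0/2$ as a trial function therefore gives $B_0\ge c$. Also $B_0\le B\le C$ by Eq.~(\ref{kin}). Since $H_N(g)$ has only one negative eigenvalue,
\[
-B_0\ge\av{\Psi_0,H_N(g)\Psi_0}\ge-B\av{\Psi_0,\Psi}^2 .
\]
Thus $\av{\Psi_0,\Psi}\ge c$. With $\mathcal F=g_NV_N/N$, the two eigenvalue equations imply
\begin{equation}\label{two}
(B-B_0)\av{\Psi_0,\Psi}=(t-t_0)\av{\Psi_0,\mathcal F\Psi}.
\end{equation}

Split $v$ into a smooth compactly supported part and a non-negative remainder below $\epsilon/r^2$. The remainder contributes $O(\epsilon)$ to matrix elements of $\mathcal F$ between $\Psi_0$ and $\Psi$, and to $\av{\mathcal F}_\Psi$, by Eqs.~(\ref{hardy}) and (\ref{kin}). The smooth part $\mathcal F_1$ satisfies $|\nabla\mathcal F_1|^2\le C_\epsilon/N$. By Eq.~(\ref{gsr}), its variance in $\Psi$ is at most $C_\epsilon/(2N\Gamma)$, which tends to zero. Hence
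\[
\av{\Psi_0,\mathcal F\Psi}=\av{\mathcal F}_\Psi\av{\Psi_0,\Psi}+o(1).
\]
Equation (\ref{two}) gives $\Gamma=B\ge(t-t_0+o(1))U/N$. This contradicts Eq.~(\ref{theta}) and proves Theorem~\ref{t3}(a).

\paragraph*{Many Brunnian states.}

For $v_\alpha$ we first show that some $g<g_{N-1}$ gives at least
\begin{equation}\label{count}
\frac{(3N-5)\,\epsilon_N}{2\pi\sqrt{2\beta}}
\end{equation}
states of negative energy, where $\epsilon_N=\ln(g_{N-1}/g_N)$.

Take a symmetric trial function whose quotient $\av{T_N}/\av{V_N}$ is close to $g_N$. Localize it with the continuous partition
\[
\chi_y=\sqrt{2/\ell}\,\cos[\pi(\ln\rho-y)/\ell],\qquad|\ln\rho-y|<\ell/2 .
\]
The IMS error is $\pi^2/(2\ell^2\rho^2)$. For $\ell=2\pi\sqrt{2/\epsilon_N}/(3N-5)$, Eq.~(\ref{hardy}) bounds it by $\epsilon_NT_N/2$. Some localized piece therefore has quotient below $g_Ne^{\epsilon_N/2}$.

Dilate this piece to minimize its quotient. The minimum exists because the quotient diverges under both extreme dilations, and at the minimum $m_1=\beta$. By Jensen's inequality, a further stretch by $e^\tau$ multiplies the quotient by at most $\exp[\beta(e^\tau-1-\tau)]$. For $\tau\le0$ this is at most $e^{\beta\tau^2/2}$.

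The copies with $\tau=-j\ell$ and $0\le j\ell<\sqrt{\epsilon_N/\beta}$ have disjoint supports and quotients below $g_{N-1}$. The min--max principle gives Eq.~(\ref{count}).

It remains to show that $\epsilon_N\ge c/N$ uniformly as $\alpha\to2$. The key fact is $g_3<1/4$ for the potential $r^{-2}$. This was found numerically in Ref.~\cite{gue12}, and we give a short proof.

Use Eq.~(\ref{jas}) with $f=r^{-\sigma}$, $\sigma<1/2$ and $g=\sigma(1-\sigma)<1/4$. Then $G=\sigma^2/(2R_c^2)$, where $R_c$ is the circumradius of the triangle; this identity also appears in many-particle Hardy inequalities \cite{hof08}. Let $\chi$ be a function of the semiperimeter $S$, with compact support in $(0,\infty)$. The right side of Eq.~(\ref{jas}) is continuous at $\sigma=1/2$, so it suffices to make it negative there.

At $\sigma=1/2$, $F^2$ times the volume element is proportional to $dr_{12}\,dr_{13}\,dr_{23}$. The variables $\xi_i=S-r_{jk}$ are thus uniformly distributed on the simplex $\sum_i\xi_i=S$, and $\xi_1\xi_2\xi_3$ has mean $S^3/60$. Heron's formula and the inequality of arithmetic and geometric means give
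\[
\frac1{R_c^2}=\frac{16S\xi_1\xi_2\xi_3}{(r_{12}r_{13}r_{23})^2}\ge\frac{729\,\xi_1\xi_2\xi_3}{4S^5}.
\]
Moreover $|\nabla S|^2=\frac12(3+\sum_i\cos\vartheta_i)\le9/4$. Up to a positive factor, the right side of Eq.~(\ref{jas}) is at most
\[
\int_0^\infty\Big[\frac98\chi'(S)^2-\frac{243}{640}\frac{\chi(S)^2}{S^2}\Big]S^2\,dS .
\]
The sharp Hardy constant is $1/4$, and $9/32<243/640$. A suitable $\chi$ therefore makes the integral negative.

The rescaled potential $\beta^2v_\alpha(\beta r)$ has the same critical couplings as $v_\alpha$ and tends pointwise to $r^{-2}$ as $\beta\to0$. By Fatou's lemma, $g_3\le1/4-c$ and $\lambda\le C$ for $\alpha$ near $2$. On the other hand $g_2\ge1/4$, because $r^2v_\alpha\le1$. Hence $a_N\ge a_2\ge c$ for all $N$.

For $N\ge8\lambda$, take $M=\lfloor N/(4\lambda)\rfloor$ in Eq.~(\ref{sum}). Equation (\ref{hp}) gives $g_M\ge1/(2M)\ge2\lambda/N$ and $g_{N+1}\le\lambda/N$, so $a_N\ge cN^2$. Combining the two ranges of $N$, we obtain $g_N-g_{N+1}\ge c/N^2$ and $\epsilon_N\ge c/N$, uniformly in $N$ and $\alpha$. Equation (\ref{count}) then proves Theorem~\ref{t3}(b).

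\paragraph*{The Gaussian potential.}

Set $b=1$, and let $\Psi$ be the ground state for $g_N<g<g_{N-1}$. We use a dipole sum rule of the Bertlmann--Martin type \cite{ber80}. In orthonormal relative coordinates, $(H_N-E)x_a\Psi=-\partial_a\Psi$. Apply Cauchy--Schwarz for the non-negative form $H_N-E$ to $x_a\Psi$ and $\partial_a\Psi$, and sum over $a$. This gives
\[
4T^2\le\frac d4\av{-g\Delta V_N}=\frac d4\Big\langle g\sum_{i<j}(12-8r_{ij}^2)e^{-r_{ij}^2}\Big\rangle .
\]
The virial theorem reads $T=g\av{\sum_{i<j}r_{ij}^2e^{-r_{ij}^2}}$. Therefore $4T^2\le d(T+3B)$, and $\limsup T\le d/4$ as $g\downarrow g_N$.

Equation (\ref{hardy}) now gives $\liminf R^2\ge d/(2N)$. Also $\limsup\av{p_{12}^2}=\limsup T/(N-1)\le3/4$. The binding threshold of a square well gives $p_{12}^2\ge(\pi^2/4)\mathbf 1(r_{12}<1)$, and the probability bound follows. This proves Theorem~\ref{t4}.

\paragraph*{Conclusions.}

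For purely attractive forces the Brunnian window is open for every $N\ge3$, and its asymptotic relative width is universal. The states in it are not. Ground and excited states alike retain the entire shape of the potential as $N\to\infty$. This establishes, for large $N$, the loss of universality anticipated in Ref.~\cite{yam10}.

The mechanism differs from the one proposed there. A Gaussian cluster at threshold never shrinks inside the range $b$. For every $N\ge4$ its radius exceeds $b$, and a given pair is farther apart than $b$ with probability above $69\%$. Lying mostly outside the range therefore does not imply universality. For any potential in our class, a power-law decrease of the radii with $N$ must also stop.

An excited Brunnian state persists at large $N$ for Yukawa and exponential potentials, with a radius at threshold that is bounded uniformly in $N$. The number two is not universal for any $N$, since monotonic short-range potentials can give arbitrarily many states.

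Some questions remain open. We have not estimated how large $N$ must be in the asymptotic statements. We have not proved that the Hartree minimizer is unique up to translations and phase. Where it is, no subsequence is needed, and all radii covered by Theorem~\ref{t2}(a) have the same limit. Finally, our sum rule does not decide whether the Gaussian keeps an excited Brunnian state at large $N$.

\end{document}
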